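# Contour-Improved $\tau$ Hadronic Spectral Moments without Renormalon Subtraction: A Norm-Free Expansion for All Infrared Renormalons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contour-improved perturbation theory (CIPT) for $\tau$ spectral function moments conflicts with the operator product expansion (OPE). The known remedies subtract the gluon condensate renormalon. They require a factorization scale and either the renormalon norm or a further multi-loop calculation. We construct a contour-improved expansion that requires none of these and treats all infrared renormalons together. It results from integrating the sum rule by parts before truncating. For any convergent $\beta$-function and any anomalous dimension, we prove that each renormalon produces at its minimal term a difference from fixed-order perturbation theory (FOPT) that is parametrically smaller than its OPE correction. For infinite sums of renormalons whose OPE corrections vanish, we prove geometric convergence at small coupling. For the standard renormalon series in the $C$-scheme we obtain convergence up to $\alpha_s=0.39$, while FOPT diverges from $\alpha_s=0.308$ on. At the known orders the method adds a single contour integral to CIPT.

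## 1 Introduction

Weighted integrals of the hadronic $\tau$ spectral functions yield a precise low-energy value of the strong coupling. Finite energy sum rules turn these moments into integrals of the Adler function over a circle $|s|=s_0$ [1], and the Adler function is known through ${\cal O}(\alpha_s^4)$ [2]. FOPT truncates the integrand in powers of $\alpha_s(s_0)$, and CIPT [3,4] truncates it in powers of $\alpha_s(-s)$. For the moments used in fits, the two results differ by more than their last terms suggest.

Beneke and Jamin [5] attributed the difference to renormalon cancellations that CIPT misses. Hoang and Regner [6] showed that infrared (IR) renormalons separate the two expansions by power terms with no counterpart in the standard OPE. In the large-$\beta_0$ approximation, Golterman, Maltman and Peris [7] computed this distance at the order of the minimal term. In the same approximation, Gracia, Hoang and Mateu [8] proved that CIPT diverges for every coupling even when the OPE demands convergence. Their evidence for full QCD is numerical.

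Two subtraction schemes have been used to repair CIPT. Benitez-Rathgeb, Boito, Hoang and Jamin [9] introduced a renormalon-free (RF) scheme for the gluon condensate (GC), which remains in use [11]. It depends on a scale $R$ and on the renormalon norm $N_g$, which is known to about 40% [10]. Since the subtraction is linear in $N_g$, a relative error in the norm leaves the same fraction of the GC renormalon unsubtracted. Beneke and Takaura [12] avoid the norm by using the gradient flow. They need a flow time and the series of the flowed action density, which is known to one order less than the Adler function. Both schemes proceed operator by operator, and in practice only dimension four has been treated. The reconciliation they achieve in full QCD has been demonstrated numerically.

In this work we leave the condensates untouched and change the integrand of the sum rule. Integration by parts moves the factors that suppress the OPE corrections from the weight function onto the Adler function, where they act before the truncation. The new weight is more strongly pinched, so we call the method *pinch-improved perturbation theory* (PIPT). At order $N$ it uses only the first $N$ Adler coefficients and the $\beta$-function. We prove three statements.

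1. For every IR renormalon that contributes an OPE correction to the moment, the PIPT–FOPT difference at the minimal term is ${\cal O}(\alpha_s^{1/2})$ times that correction. For CIPT and a suppressed GC the same ratio grows like $\alpha_s^{-3/2}$ (Theorem 1).
2. For infinite sums of renormalons whose OPE corrections vanish, PIPT converges at small coupling to the sum of the FOPT series, whatever the individual norms are (Theorem 2). This is the consistency test of Refs. [8,9]. CIPT fails it, and subtracting finitely many renormalons does not change that.
3. In the $C$-scheme this convergence covers $s_0\ge1.5\ {\rm GeV}^2$, including a range in which FOPT diverges (Theorem 3).

Section 2 fixes the notation. Section 3 relates the method to earlier work, sets it up and applies it to the toy model of Ref. [9]. Section 4 treats a general $\beta$-function, and Sec. 5 treats realistic couplings in the $C$-scheme. We conclude in Sec. 6. Auxiliary results are proved in two appendices.

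## 2 Notation, Renormalon Series and the $C$-Scheme

### 2.1 Theoretical Setup

We take three massless flavors and define $a(\mu^2)=\beta_0\alpha_s(\mu^2)/(4\pi)$ with $\beta_0=9$. The running is generated by

$$
U\equiv-\frac{d}{d\ln\mu^2}=a^2b(a)\frac{d}{da},\qquad b(a)=\sum_{k\ge0}b_ka^k=1+\lambda a+\dots,\qquad \lambda=\frac{\beta_1}{\beta_0^2}=\frac{64}{81}. \tag{2.1}
$$

We assume only that $|b_k|\le b_*^k$ for some $b_*$. This includes the five-loop $\overline{\rm MS}$ $\beta$-function. Since $U$ raises the order in $a$, the operator $G(U)$ acts on formal power series for any $G(u)$ analytic at $u=0$. We write $[X]_N$ for a series $X$ truncated after $a^N$. The letter $A$ denotes constants that do not depend on the order.

For a Laurent polynomial $W(x)=\sum_kW_kx^k$ and a function $h$ of the coupling, let

$$
\langle h\rangle_W=\frac1{2\pi i}\oint_{|x|=1}\frac{dx}{x}\,W(x)\,h\big(a(-xs_0)\big)=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,W(-e^{i\phi})\,h\big(a(s_0e^{i\phi})\big). \tag{2.2}
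$$

After the integration, $a$ stands for $a(s_0)$. The coupling $a(s_0e^{i\phi})$ is analytic in $a$ on a disc that does not depend on $\phi$. For $h$ analytic at the origin, the Taylor series of $\langle h\rangle_W$ is therefore $F_W(U)h$, where

$$
F_W(u)=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,W(-e^{i\phi})\,e^{-iu\phi}=\frac{\sin\pi u}{\pi}\sum_k\frac{W_k}{u-k}. \tag{2.3}
$$

At integers $F_W(p)=(-1)^pW_p$, so $F_W$ determines $W$.

From now on $W$ is a nonzero polynomial weight, and $\hat D=\sum_{n\ge1}c_na^n$ is the series of the reduced Adler function. The two standard approximations to the moment are

$$
\delta^{\rm FO}_N=[F_W(U)\hat D]_N\equiv\sum_{n=1}^Nd_na^n,\qquad \delta^{\rm CI}_N=\big\langle[\hat D]_N\big\rangle_W . \tag{2.4}
$$

### 2.2 Renormalon Series and OPE Corrections

An OPE term of dimension $2p$, with $p=2,3,\dots$, has the form

$$
\Omega(a)={\rm const}\times C(a)\Big(\frac{\Lambda^2}{\mu^2}\Big)^p=e^{-p/a}\sum_{j\ge0}\kappa_j\,a^{j-\gamma},\qquad\gamma=\alpha+\lambda p . \tag{2.5}
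$$

The Wilson coefficient $C(a)=a^{-\alpha}(1+\dots)$ contains the anomalous dimension. We take its series to be truncated or convergent. For the GC, $p=2$ and $C=1-\frac{22}{81}a+\dots$ [9].

Following the usual renormalon calculus [13], we call $\sum c_na^n$ a *renormalon series with OPE term* $\Omega$ if its coefficients have the large-$n$ asymptotic expansion

$$
c_n\simeq\sum_{j\ge0}\kappa_j\,\frac{\Gamma(n+\gamma-j)}{p^{\,n+\gamma-j}} . \tag{2.6}
$$

With this normalization, $\delta^{\rm OPE}\equiv\langle\Omega\rangle_W$ is the conventional ambiguity of the Borel sum of the moment.

Let ${\cal Z}=\{p\ge2:\ W_p=0\}$. If $C$ is constant, then $(1-U/p)\Omega=0$, and $\delta^{\rm OPE}$ vanishes for $p\in{\cal Z}$. Accordingly, we call a series a *pure* renormalon of dimension $2p$ if $1-U/p$ maps it to a convergent series. An expansion that is consistent with the OPE must converge at small coupling for pure renormalons with $p\in{\cal Z}$ [8,9].

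### 2.3 Strong Coupling in the $C$-Scheme

In the $C$-scheme [14], with $C=0$, one has $b(a)=1/(1-\lambda a)$ exactly. We define

$$
\ell=\frac1a+\lambda\ln a,\qquad \ell_0=\lambda-\lambda\ln\lambda,\qquad g_n=\frac{a^n}{1-\lambda a}. \tag{2.7}
$$

Then $U=-d/d\ell$, and the Landau singularity $a=1/\lambda$ lies at $\ell=\ell_0$. We also have $a^n=g_n-\lambda g_{n+1}$ and $Ua^n=ng_{n+1}$. These two relations show that the standard renormalon series are pure:

$$
D_p=\sum_{n\ge1}\frac{\Gamma(n+\lambda p)}{\Gamma(1+\lambda p)}\,\frac{a^n}{p^{\,n-1}},\qquad\Big(1-\frac Up\Big)D_p=g_1 . \tag{2.8}
$$

Their principal value (PV) Borel sums are

$$
D_p^{\rm PV}={\rm PV}\!\int_0^\infty du\,\frac{e^{-u/a}}{(1-u/p)^{1+\lambda p}},
$$

and they obey the same differential equation (App. B). As in Ref. [9], our reference value is $\alpha_s(m_\tau^2)=0.30827$ in the $C$-scheme, which corresponds to $0.315$ in $\overline{\rm MS}$. This gives $a(m_\tau^2)=0.22078$.

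## 3 The Pinch-Improved Expansion

Removing a renormalon with the operator $1-U/p$ is an established idea. It underlies $R$-evolution [15] and Komijani's formula for renormalon norms [16]. The closest precedent for our construction is the work of Kronfeld [17], who applies a fixed product of such operators, truncates, and inverts the product by Borel summation. For a fixed set of IR factors, our approximant is in essence the contour integral of his.

Other related methods are the dual space approach [18], which suppresses several renormalons with an integral transform, and the modified contour expansions based on conformal mappings [19] or on derivatives of the coupling [20]. The role of the zeros of $F_W$ in FOPT beyond one-loop running was analyzed in Refs. [21,22].

We add two ingredients. First, in a sum rule the inverse operator can be absorbed exactly into the weight, so that no Borel sum or IR prescription is needed. Second, we let the number of factors grow with the order, so that one expansion covers all IR renormalons. We are not aware of earlier counterparts of the three theorems below.

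### 3.1 Setting up the Expansion

Let $\nu_p$ be the order of the zero of $F_W$ at $u=p$, so that $\nu_p\ge1$ precisely for $p\in{\cal Z}$. The rational function in Eq. (2.3) has finitely many zeros. Hence there is a smallest integer $m\ge\max(2,\deg W)$ such that $\nu_p=1$ for all $p>m$. For $K\ge m$ we define

$$
P_K(u)=\prod_{p=2}^m\Big(1-\frac up\Big)^{\nu_p}\prod_{p=m+1}^K\Big(1-\frac{u^2}{p^2}\Big). \tag{3.1}
$$

The factors $1+u/p$ are included so that the product converges as $K\to\infty$.

To find the matching weight we use the de la Vallée Poussin kernel

$$
v_K(x)=\binom{2K}{K}^{-1}\Big(2-x-\frac1x\Big)^K .
$$

It is non-negative on the unit circle, has mean one, and has a zero of order $2K$ at $x=1$. Cauchy's beta integral gives

$$
F_{v_K}(u)=S_K(u)\equiv\frac{K!^2}{\Gamma(K+1+u)\,\Gamma(K+1-u)}=\prod_{p>K}\Big(1-\frac{u^2}{p^2}\Big). \tag{3.2}
$$

By Eq. (2.3), $F_W/S_m$ is a polynomial of degree at most $2m$, and it is divisible by $P_m$. Call the quotient $T$. Since $P_KS_K=P_mS_m$, we have for every $K\ge m$

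$$
F_W=T\,P_K\,S_K,\qquad \deg(TP_K)\le2K,\qquad T(p)\ne0\quad(p=2,3,\dots). \tag{3.3}
$$

Integration by parts in Eq. (2.2) gives $\langle Uh\rangle_V=\langle h\rangle_{x\partial_xV}$ whenever $V(1)=0$. Likewise $F_{x\partial_xV}=uF_V$. Starting from $v_K$, this step can be repeated $2K$ times. The weight $(TP_K)(x\partial_x)v_K$ therefore has the transform $F_W$, and so it equals $W$. This proves the exact identity

$$
\langle h\rangle_W=\big\langle P_K(U)h\big\rangle_{V_K},\qquad V_K\equiv T(x\partial_x)\,v_K,\qquad F_{V_K}=T\,S_K , \tag{3.4}
$$

for any $h$ that is smooth along the contour. In the same way, $\langle h\rangle_{V_K}=\langle T(U)h\rangle_{v_K}$.

PIPT is ordinary contour improvement applied to the right-hand side of Eq. (3.4):

$$
\boxed{\ \delta^{\rm PI}_N=\Big\langle\,\big[P_K(U)\hat D\big]_N\Big\rangle_{V_K},\qquad K=\max\big(m,\lceil N/3\rceil\big).\ } \tag{3.5}
$$

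We use this value of $K$ unless we say that $K$ is fixed. Because Eq. (3.4) is an identity, the FOPT series, the OPE corrections and the experimental moments are all unchanged. The Taylor series of $\delta_N^{\rm PI}$ agrees with $\delta_N^{\rm FO}$ through order $N$.

### 3.2 Spectral Function Moments in the New Expansion

For the kinematic weight $W_\tau=(1-x)^3(1+x)$ one finds

$$
F_{W_\tau}(u)=-\frac{12\sin\pi u}{\pi\,u(u-1)(u-3)(u-4)} .
$$

Thus $m=4$, and for $N\le12$ we have $P_K=1-u/2$ and $V_K=(1-x)^4$. The sum rule becomes

$$
\delta^{(0)}_{W_\tau}=\frac1{2\pi i}\oint\frac{dx}x\,(1-x)^4\Big(1+\frac s2\frac{d}{ds}\Big)\hat D . \tag{3.6}
$$

In the $\overline{\rm MS}$ scheme the coefficients of $\hat D$ in powers of $a_s=\alpha_s(-s)/\pi$ are $1$, $1.640$, $6.371$, $49.076$ [2] and the unknown $c_{5,1}$. With $Ua_s=\frac94a_s^2+4a_s^3+10.060\,a_s^4+47.228\,a_s^5+\dots$ we obtain

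$$
\Big(1+\frac s2\frac d{ds}\Big)\hat D=a_s+0.515\,a_s^2+0.681\,a_s^3+15.98\,a_s^4+(c_{5,1}-299.2)\,a_s^5+\dots \tag{3.7}
$$

For $W=2(1-x)$ and $N\le6$, the same series is integrated with $V_K=2(1-x)^2$.

### 3.3 Toy Model Analysis

The toy model of Ref. [9] is a multiple of $D_2$. There the subtraction needs the exact norm. In Eq. (3.6) the integrand is simply the same multiple of the geometric series $g_1$, whose remainder after $N$ terms is $\lambda^Ng_{N+1}$.

On the contour $|a(-s)|\le a$ (App. B), and the mean of $|1-x|^4$ is $6$. For $\hat D=D_2$ and fixed $K=4$ this gives

$$
\big|\delta^{\rm PI}_N-\langle D_2^{\rm PV}\rangle_{W_\tau}\big|\le6\,g_1\,(\lambda a)^N . \tag{3.8}
$$

The expansion converges for every $s_0$ above the Landau singularity. At $s_0=m_\tau^2$ the bound falls by a factor $\lambda a=0.174$ per order.

## 4 Consistency with the OPE for a General $\beta$-Function

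### 4.1 Renormalons with Arbitrary Anomalous Dimension

In full QCD the condensates with $p\in{\cal Z}$ are suppressed but not eliminated, and FOPT is only asymptotic. Consistency then means that two expansions differ by no more than the OPE correction can absorb. All three expansions are linear in $\hat D$, so we examine one renormalon at a time.

**Theorem 1.** *Let $\hat D$ be a renormalon series of dimension $2p$ for which $\delta^{\rm OPE}$ does not vanish identically. If $a\to0$ and $Na\to y\in(0,\infty)$, then*

$$
\frac{\delta^{\rm PI}_N-\delta^{\rm FO}_N}{d_Na^N}\longrightarrow\frac{y}{T(p)}\,\frac{T(y)-T(p)}{y-p}, \tag{4.1}
$$

*where the last quotient means $T'(p)$ at $y=p$. At the order of the minimal term, $N=p/a+{\cal O}(1)$,*

$$
\frac{\delta^{\rm PI}_N-\delta^{\rm FO}_N}{\delta^{\rm OPE}}=\sqrt{2\pi pa}\,\Big[\frac{T'(p)}{T(p)}+o(1)\Big]. \tag{4.2}
$$

*At the same order and for $\nu_p=1$, CIPT gives instead*

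$$
\frac{\delta^{\rm CI}_N-\delta^{\rm FO}_N}{\delta^{\rm OPE}}=\sqrt{2\pi pa}\;\frac{C}{UC}\,\big[1+o(1)\big]. \tag{4.3}
$$

The ratio (4.3) grows like $a^{-1/2}$ for $\alpha\neq0$ and like $a^{-3/2}$ for the GC. The ratio (4.2) tends to zero in all cases. Equation (4.1) shows further that, in this limit, the PIPT–FOPT difference is at most of the order of the last FOPT term, both before and after the minimal term.

*Proof.* Write $\nu=\nu_p$ and set

$$
X=(1-U/p)^\nu\hat D=\sum_n x_na^n,\qquad \Omega_X=(1-U/p)^\nu\Omega .
$$

By Eq. (3.4), $\Omega_X=0$ would imply $\delta^{\rm OPE}=0$, so $\Omega_X\ne0$. Lemma 3 of App. A then shows that $X$ is a renormalon series with OPE term $\Omega_X$. In particular $x_{n+1}/(nx_n)\to1/p$.

We apply Lemma 2 with $H^{(N)}=P_K/(1-u/p)^\nu$ and $G^{(N)}=TS_K$. Its growth hypothesis holds uniformly in $K$, because $|S_K(u)|$ and $\prod_{j\ge1}(1+|u|^2/j^2)$ are both at most $e^{\pi|u|}$. As $N\to\infty$ these functions tend to $H=P_mS_m/(1-u/p)^\nu$ and $G=T$. Hence

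$$
\frac{\delta^{\rm PI}_N-\delta^{\rm FO}_N}{x_Na^N}\longrightarrow H(p)\,y\,\frac{T(y)-T(p)}{y-p}.
$$

The FOPT series is $(HT)(U)X$, so Eq. (A.3) gives $d_N/x_N\to H(p)T(p)\ne0$. This proves Eq. (4.1).

For $N=p/a+{\cal O}(1)$, Stirling's formula applied to the leading term of Eq. (2.6) gives

$$
x_Na^N=\sqrt{2\pi a/p}\;\Omega_X(a)\,[1+o(1)] . \tag{4.4}
$$

Next we evaluate $\delta^{\rm OPE}$ from Eq. (3.4) with a fixed $K\ge\max(m,p)$. Up to relative corrections of ${\cal O}(a)$, the operator $U$ multiplies $\Omega_X$ by $p$, and on the contour $\Omega_X$ equals $e^{-ip\phi}\,\Omega_X(a)$. Therefore

$$
\delta^{\rm OPE}=H(p)T(p)\,\Omega_X(a)\,[1+{\cal O}(a)] . \tag{4.5}
$$

It follows that $d_Na^N=\sqrt{2\pi a/p}\;\delta^{\rm OPE}[1+o(1)]$. Inserting this into Eq. (4.1) at $y=p$ proves Eq. (4.2).

For CIPT we use Lemma 2 with $X=\hat D$, $H=1$ and $G=F_W$. With the analogue of Eq. (4.4) it gives

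$$
\delta^{\rm CI}_N-\delta^{\rm FO}_N=\sqrt{2\pi pa}\;F_W'(p)\,\Omega(a)\,[1+o(1)] . \tag{4.6}
$$

For $\nu=1$, Eq. (4.5) holds with $H(p)T(p)=-pF_W'(p)$ and $\Omega_X=-\Omega\,UC/(pC)$. Dividing Eq. (4.6) by it proves Eq. (4.3). ∎

For one-loop running and a simple pole, Eq. (4.6) reproduces the minimum distance of Ref. [7].

### 4.2 All Pure Renormalons at Once

**Theorem 2.** *Let*

$$
\hat D=f_0+\sum_{p\in{\cal Z}}(1-U/p)^{-1}f_p ,
$$

*where the $f_p(a)$ vanish at $a=0$ and are analytic on a common disc $|a|\le\rho$, with $\sum_p\max|f_p|<\infty$. Then there is an $a_*>0$ such that for $|a|<a_*$ both $\delta_N^{\rm PI}$ and $\delta_N^{\rm FO}$ converge geometrically, and their limits agree.*

*Proof.* Put $Q_0=P_K$ and $Q_p=P_K/(1-u/p)$, so that $P_K(U)\hat D=\sum_pQ_p(U)f_p\equiv\sum_ne_na^n$. Since $P_K$ vanishes at every $p\in{\cal Z}$ with $p\le K$, all $Q_p$ are analytic for $|u|<K+1$. On the circle $|u|=r_K\equiv K+\frac12$ we have

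$$
|1-u/p|^{-1}\le2K+2\qquad\text{for all }p\geq 2. \tag{4.7}
$$

Thus $|Q_p|\le A^N$ on this circle, uniformly in $p$.

For $j\le N$, the $j$-th Taylor coefficient of $Q_p$ is then at most $A^N(3/N)^j\le A^N3^j/j!$ in modulus. Lemma 1, with $c=3+b_*$, gives for $n\le N$

$$
|e_n|\le A^N\sum_p\max|f_p|\sum_{r<n}\rho^{\,r-n}\frac{(cn)^r}{r!}\le A_1^N .
$$

Now $\delta^{\rm PI}_N=\langle T(U)\sum_{n\le N}e_na^n\rangle_{v_K}$. Here $T(U)$ is a fixed differential operator and $v_K$ is a probability density. Hence $\delta_N^{\rm PI}$ is analytic on a disc $|a|\le\rho'$ that does not depend on $N$, and it is bounded there by $A_2^N$.

Its first $N$ Taylor coefficients are $d_1,\dots,d_N$. Cauchy's estimates therefore give

$$
|d_N|\le(A_2/\rho')^N,\qquad|\delta^{\rm PI}_N-\delta^{\rm FO}_N|\le(A_2|a|/\rho')^N\quad\text{for }|a|\le\rho'/2 .
$$

The claim follows with $a_*=\rho'/\max(2,A_2)$. ∎

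One may also move $T$ onto the Adler function, using $TP_K$ and $v_K$ in Eq. (3.5). The series to be truncated is then $S_K(U)^{-1}\sum d_na^n$. On $|u|=r_K$ we have $|1/S_K(u)|\le1/S_K(r_K)\le A^N$, so the proof applies unchanged. In this variant *every* convergent FOPT series gives a convergent contour-improved series at small coupling. For CIPT this is generally false [8].

## 5 Full QCD in the $C$-Scheme at Realistic Couplings

### 5.1 Range of Convergence

Theorem 2 does not say whether $a_*$ is large enough for $\tau$ decays. In the $C$-scheme this can be settled for the series (2.8).

**Theorem 3.** *Let $0<a<1/\lambda$ and $\hat D=\sum_{p\in{\cal Z}}n_pD_p$ with $\sum|n_p|<\infty$. Put $\delta^{\rm PV}=\sum_pn_p\langle D_p^{\rm PV}\rangle_W$.*

*(a) If $K$ is fixed and $n_p=0$ for $p>K$, then $\limsup_N|\delta_N^{\rm PI}-\delta^{\rm PV}|^{1/N}\le\lambda a$.*

*(b) With $K$ as in Eq. (3.5) and no further restriction on the norms,*

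$$
\limsup_{N\to\infty}|\delta_N^{\rm PI}-\delta^{\rm PV}|^{1/N}\le q\equiv\max\Big\{e^{-(\ell-\ell_0)/3},\ 5.21\,a(4s_0),\ 2.83\,a(s_0)\Big\}, \tag{5.1}
$$

*and $q<1$ for $\alpha_s(s_0)\le0.39$.*

*(c) For $\hat D=D_p$ with $p\in{\cal Z}$, the FOPT series diverges for $\alpha_s(s_0)\ge0.308$.*

With our reference coupling, part (b) covers all $s_0\ge1.5\ {\rm GeV}^2$ and gives $q<0.85$ at $s_0=m_\tau^2$. Part (c) applies to all $s_0\le m_\tau^2$, although only narrowly at $m_\tau^2$ itself. The mechanism behind (c) was identified in Ref. [4]. Ref. [9] left open whether the physical coupling lies inside the FOPT radius, and part (c) answers this for the $C$-scheme.

*Proof of (a).* By Eq. (2.8), $P_K(U)\hat D$ is a polynomial in $U$ applied to $g_1$. It is therefore a rational function of $a$ whose only pole is at $1/\lambda$. Applying $P_K(U)$ to $\sum n_pD_p^{\rm PV}$ gives the same function, so its $V_K$ moment is $\delta^{\rm PV}$ by Eq. (3.4). Since $|a(-s)|\le a$, its Taylor series converges uniformly on the contour at the stated rate.

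*Proof of (b).* We write $\lesssim$ for inequalities that hold up to a constant times a fixed power of $N$. For large $N$ we have $N=3K+{\cal O}(1)$.

*Step 1: integral representation.* We use the functions $\psi$, $\eta_n$ and $\chi_n$ of App. B. Let $P_K(U)\hat D=\sum e_na^n$, and define

$$
\tilde D(u)=\sum_p\frac{n_p}{1-u/p},\qquad Q=P_K\tilde D,\qquad Q_N=\sum_{n\le N}e_n\chi_n .
$$

Equations (B.2) and (B.3) give

$$
\delta_N^{\rm PI}=\int_0^\infty\!du\,\psi\,e^{-u\ell}\,F_{V_K}Q_N,\qquad\delta^{\rm PV}=\int_0^\infty\!du\,\psi\,e^{-u\ell}\,F_{V_K}Q . \tag{5.2}
$$

In the second integral $F_{V_K}Q=F_W\tilde D$. On the real axis $F_W$ and $F_W'$ are bounded, and $F_W(p)=0$. Hence

$$
\Big|\frac{F_W(u)}{1-u/p}\Big|=\Big|F_W(u)+\frac{uF_W(u)}{p-u}\Big|\le A(1+u)
$$

for $u\ge0$, uniformly in $p$. This justifies summing over $p$ under the integral. Since $\psi\le e^{u\ell_0}$, it also shows that the region $u>K$ contributes $\lesssim e^{-K(\ell-\ell_0)}$ to $\delta^{\rm PV}$.

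*Step 2: the truncation error.* By App. B, $Q-Q_N={\cal O}(u^N)$, and $(1+\lambda u)_NQ_N$ is a polynomial of degree less than $N$. It is thus the Taylor polynomial of $(1+\lambda u)_NQ$, a function that is analytic for $|u|<K+1$. Let $M_N$ be the maximum modulus of this function on $|u|=r_K$.

We use Cauchy's estimates, summing the omitted Taylor terms for $0\le u\le K$ and the retained ones for $u>K$. This gives

$$
\big|Q_N(u)-\theta(K-u)\,Q(u)\big|\lesssim\frac{M_N}{K^N}\,\frac{u^N}{(1+\lambda u)_N}=\frac{M_N}{K^N}\,\eta_{N+1}(u). \tag{5.3}
$$

By Eq. (4.7), $M_N\lesssim(1+\lambda r_K)_N\prod_{p\le K}(1+r_K^2/p^2)$. Taking logarithms produces Riemann sums, so that $M_N/K^N\le e^{\sigma K+o(K)}$ with

$$
\begin{aligned}
\sigma&=\int_0^1\!dx\,\ln(1+x^{-2})+\int_0^3\!dx\,\ln(\lambda+x)\\
&=\ln2+\frac\pi2+(3+\lambda)\ln(3+\lambda)-\lambda\ln\lambda-3=4.5000\ldots
\end{aligned} \tag{5.4}
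$$

In particular $e^\sigma<90.1$.

*Step 3: the weight.* For $0\le u\le K$ we use Stirling's formula for $K!$ and the bound $\Gamma(1+x)\ge(x/e)^x$. They give

$$
S_K(u)\lesssim\frac{K^{2K}}{(K+u)^{K+u}(K-u)^{K-u}}\le\Big(\frac{25}{16}\Big)^K4^{-u}.
$$

The last inequality compares $t^{K+u}(1-t)^{K-u}$ at $t=4/5$ with its maximum, which lies at $t=(K+u)/(2K)$.

For $u>K$ we use $|\sin\pi u|\le\pi(u-K)$:

$$
|S_K(u)|=\frac{K!^2\,|\sin\pi u|}{\pi\prod_{j=-K}^K(u-j)}\le\frac{K!^2}{(2K)!}\Big(\frac{2K}{u+K}\Big)^{2K}.
$$

Since $T$ is a fixed polynomial of degree at most $2K$, we obtain for all $u\ge0$

$$
|F_{V_K}(u)|\lesssim(25/16)^K\,4^{-u}+4^{-K}. \tag{5.5}
$$

*Step 4: integration.* We insert Eqs. (5.3) and (5.5) into Eq. (5.2) and integrate with Eq. (B.2). The factor $4^{-u}$ shifts $s_0$ to $4s_0$. The result is

$$
|\delta_N^{\rm PI}-\delta^{\rm PV}|\lesssim e^{-K(\ell-\ell_0)}+90.1^K\Big[\Big(\frac{25}{16}\Big)^Ka(4s_0)^N+4^{-K}a(s_0)^N\Big].
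$$

This proves Eq. (5.1), because $\frac{25}{16}\cdot90.1<5.21^3$ and $\frac14\cdot90.1<2.83^3$.

If $\alpha_s(s_0)\le0.39$, then $1/a(s_0)>3.58$ and $\ell+\ln4>3.958$. Since $5.27-\lambda\ln5.27<3.957$, we have $1/a(4s_0)>5.27$. Hence $q<1$.

*Proof of (c).* Let $Z(u)=\prod_{W_k\ne0}(u-k)$, and let $Y(u)=Z(u)\sum_kW_k/(u-k)$, which is a nonzero polynomial. The function $h=Y(U)g_1$ is rational in $a$, with its only pole at $a=1/\lambda$. This pole cannot cancel, because each application of $U$ raises its order by two.

Suppose that $d=F_W(U)D_p$ has a radius of convergence larger than $0.2205$. Regarding $h$ as a function of $\ell$, Eqs. (2.3) and (2.8) give, for large ${\rm Re}\,\ell$,

$$
Z(U)\Big(1-\frac Up\Big)d=\frac{h(\ell-i\pi)-h(\ell+i\pi)}{2\pi i}. \tag{5.6}
$$

Write $1/a=\lambda re^{i\vartheta}$. For ${\rm Re}\,\ell>\ell_0$ we have $r>1$ and $|\vartheta|<\pi/2$ (App. B). Equation (2.7) then gives $r\cos\vartheta>1+\ln r$ and ${\rm Im}\,\ell=\lambda(r\sin\vartheta-\vartheta)$. The last expression increases with $\vartheta$ in this range, so

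$$
\frac{{\rm Im}\,\ell}{\lambda}<\Theta(r)\equiv\sqrt{r^2-(1+\ln r)^2}-\arccos\frac{1+\ln r}{r}.
$$

The derivative $\Theta'(r)$ is a positive multiple of $r^2-1-2\ln r>0$. Moreover $\Theta(5.74)=3.968\ldots$ is smaller than $\pi/\lambda=3.976\ldots$. Thus ${\rm Im}\,\ell\ge\pi$ implies $|a|<1/(5.74\lambda)<0.2205$.

We may therefore continue Eq. (5.6) along $\ell=\ell_0+i\pi+t$ down to $t\to0^+$. The left-hand side and $h(\ell+i\pi)$ stay bounded, while $h(\ell-i\pi)$ diverges. This is a contradiction. The radius is thus at most $0.2205$, which corresponds to $\alpha_s<0.3079$. ∎

### 5.2 Moments with Unsuppressed Condensates

The RF scheme also improves moments with $W_2\ne0$. For pure renormalons this too can be achieved without a norm, now using a PV prescription in the spirit of Ref. [17]. Let $J(u)=\prod_{p\ge2,\,W_p\ne0}(1-u/p)$ and $J(U)P_K(U)\hat D=\sum e_n^+a^n$. Define

$$
\delta_N^{\rm PI+}=\sum_{n\le N}e_n^+\;{\rm PV}\!\int_0^\infty du\,\psi\,e^{-u\ell}\,\chi_n\,\frac{F_{V_K}}{J}. \tag{5.7}
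$$

**Corollary.** *The bound (5.1) holds for $\delta_N^{\rm PI+}$ when the sums defining $\hat D$ and $\delta^{\rm PV}$ run over all $p\ge2$.*

*Proof.* We repeat the proof of (b) with $Q=JP_K\tilde D$, which is again analytic for $|u|<K+1$. The principal value is the average over two paths that pass the zeros of $J$ on semicircles of radius $1/4$. On the real segments $1/J$ is bounded, so the estimates are unchanged. On the semicircles $F_{V_K}/J$ is bounded uniformly in $K$, and $|(1+\lambda u)_N|\ge N!$. The Taylor remainder estimate of Step 2 then bounds their contribution by $A^N/N!$. ∎

The limit is the PV Borel sum, which is also the prescription that defines the RF condensate [9].

### 5.3 Impact at the Known Orders

For the actual Adler function, the effect on the kinematic moment can be bracketed in closed form. The terms of $U[\hat D]_N$ beyond order $N$ sum to $\Sigma_N\,g_{N+1}$, where

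$$
\Sigma_N=\sum_{n\le N}n\,c_n\lambda^{N-n}.
$$

Equation (3.4) therefore gives, for $N\le12$,

$$
\delta_N^{\rm PI}=\delta_N^{\rm CI}+\tfrac12\,\Sigma_N\,\langle g_{N+1}\rangle_{(1-x)^4}. \tag{5.8}
$$

Since $(1-x)^4=6x^2v_2(x)$, the transform of this weight is $6S_2(u-2)$. The function $S_2$ is the Fourier transform of a symmetric probability density. Hence $1-\zeta w^2\le S_2(w)\le1$ for real $w$, with $\zeta=-S_2''(0)/2=\pi^2/6-5/4$. The density in Eq. (B.2) is positive, so for $\Sigma_N>0$

$$
3\Sigma_N\big[1-\zeta(U-2)^2\big]g_{N+1}\ \le\ \delta_N^{\rm PI}-\delta_N^{\rm CI}\ \le\ 3\Sigma_N\,g_{N+1}, \tag{5.9}
$$

where

$$
\frac{(U-2)^2g_n}{g_n}=(ng_1+\lambda g_1^2-2)^2+(n+2\lambda g_1)\,g_1^2\,(1+\lambda g_1).
$$

The $C$-scheme coefficients are $c_{1,\dots,5}=0.444,\ 0.324,\ 0.674,\ 2.382,\ 5.991$, where the last corresponds to the estimate $c_{5,1}=280$ [10]. At $s_0=m_\tau^2$ these formulas give:

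| $N$ | $\Sigma_N$ | $g_{N+1}$ | $(U-2)^2g_{N+1}/g_{N+1}$ | $\delta^{\rm PI}_N-\delta^{\rm CI}_N$ |
|---|---|---|---|---|
| 4 | 11.75 | $6.354\times10^{-4}$ | 0.837 | between 0.014 and 0.023 |
| 5 | 39.24 | $1.403\times10^{-4}$ | 0.671 | between 0.012 and 0.017 |

In the $\overline{\rm MS}$ scheme, FOPT exceeds CIPT at these orders by an amount between $0.01$ and $0.02$ [9]. The added term thus has the sign and size of the known discrepancy, with no parameter adjusted. The comparison is indicative only, because the two truncations use different schemes for the coupling.

## 6 Summary and Conclusions

CIPT truncates the Adler function before the zeros of the weight's transform can act on its renormalons. The identity (3.4) lets these zeros act first. The resulting expansion keeps the running coupling on the contour. Unlike the RF and gradient-flow schemes, it needs no renormalon norm, factorization scale or auxiliary loop calculation, and it requires no knowledge of the operators at any dimension.

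For a general convergent $\beta$-function, no IR renormalon separates PIPT from FOPT at its minimal term by more than a vanishing fraction of its OPE correction, whenever that correction is nonzero. For pure renormalons whose OPE corrections vanish, PIPT converges even if infinitely many are present. In the $C$-scheme it does so for $s_0\ge1.5\ {\rm GeV}^2$, including scales at which FOPT diverges.

These results have limits. Theorem 1 concerns one renormalon at a time in the weak-coupling limit. Theorems 2 and 3 concern constant Wilson coefficients, the approximation commonly made for the OPE in $\tau$ fits. Like FOPT, the expansion of the complete QCD moment remains asymptotic because of ultraviolet renormalons and anomalous dimensions. The method also does not define the GC non-perturbatively, as the gradient flow does. We have not carried out a fit to data, for which Eqs. (3.6) and (3.7) provide the perturbative input.

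## A Large-Order Estimates

For $G(u)=\sum_jG_ju^j$, let $G_{n,r}$ be the coefficient of $a^{n+r}$ in $G(U)a^n$.

**Lemma 1.** *If $|G_j|\le M\omega^j/j!$ for $j\le r$, then with $c=\omega+b_*$*

$$
|G_{n,r}|\le M\,\frac{[c(n+r)]^r}{r!}. \tag{A.1}
$$

*At fixed $r$, moreover, $G_{n,r}=G_rn^r+{\cal O}(Mn^{r-1})$.*

*Proof.* We have $Ua^i=i\sum_kb_ka^{i+k+1}$. The coefficient of $a^{n+r}$ in $U^ja^n$ is therefore a sum over the compositions of $r$ into $j$ positive steps. There are at most $\binom rj$ of these, and each contributes at most $b_*^{r-j}(n+r)^j$ in modulus. For $j\le r$ we have $(n+r)^j/j!\le(n+r)^r/r!$, so the binomial theorem gives Eq. (A.1). Only $j=r$ contributes at order $n^r$, with the factor $n(n+1)\cdots(n+r-1)$. ∎

By Cauchy's estimates, an entire function with $|G(u)|\le Me^{4|u|}$ satisfies the hypothesis with $\omega=4e$.

Now let $X=\sum x_na^n$ obey $x_{n+1}/(nx_n)\to1/p$. Then $|x_n|\le2p|x_{n+1}|/n$ for large $n$. The product of the $r$ largest integers below $n$ is at least $(n/e)^r$. Absorbing the first few coefficients into a constant, we find for large $n$ and all $r<n$

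$$
|x_{n-r}|\le A\,(2ep/n)^r\,|x_n| . \tag{A.2}
$$

**Lemma 2.** *Let $X$ be as above. Let $H^{(N)}$ and $G^{(N)}=F_{V^{(N)}}$ be entire functions bounded by $Me^{4|u|}$, with $M$ independent of $N$. Suppose that their Taylor coefficients converge to those of $H$ and $G$. Put $E=H^{(N)}(U)X=\sum e_na^n$. Then for fixed $k$*

$$
N^ke_{N-k}/x_N\longrightarrow p^kH(p). \tag{A.3}
$$

*If $a\to0$ and $Na\to y\in(0,\infty)$, then*

$$
\frac{\langle[E]_N\rangle_{V^{(N)}}-[G^{(N)}(U)E]_N}{x_Na^N}\longrightarrow H(p)\,y\,\frac{G(y)-G(p)}{y-p}. \tag{A.4}
$$

*Proof.* We have $e_{N-k}=\sum_rx_{N-k-r}H^{(N)}_{N-k-r,\,r}$. After multiplication by $N^k/x_N$, the $r$-th term tends to $p^{k+r}H_r$. By Eqs. (A.1) and (A.2) it is bounded by $A(2ep)^k(2epc)^r/r!$. Dominated convergence proves Eq. (A.3). Summing the bound also gives $|e_{N-k}|\le A(2ep/N)^k|x_N|$ for all $k<N$.

For small $a$, the numerator in Eq. (A.4) is the convergent sum

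$$
\sum_{k<N}\ \sum_{r>k}e_{N-k}\,G^{(N)}_{N-k,\,r}\,a^{N-k+r}.
$$

After division by $x_Na^N$, the term $(k,r)$ tends to $H(p)\,G_r\,p^ky^{r-k}$.

To dominate it, choose a constant $z\ge\max\{1,\,2ep/(Na)\}$. Using $k<r$ and $(N+r)^r\le(2N)^r+(2r)^r$, the term is bounded by

$$
Az^r\Big[\frac{(2cNa)^r}{r!}+(2eca)^r\Big].
$$

Since $Na$ is bounded, this has a majorant that is summable over all $k<r$ as soon as $2ecaz\le\frac12$. We may thus take the limit term by term. The identity $\sum_{k<r}p^ky^{r-k}=y(y^r-p^r)/(y-p)$ gives Eq. (A.4). ∎

**Lemma 3.** *If $\hat D$ satisfies Eq. (2.6) with OPE term $\Omega\neq0$, then $U\hat D$ satisfies it with OPE term $U\Omega$.*

*Proof.* The $n$-th coefficient of $U\hat D$ is $\sum_kb_k(n-k-1)c_{n-k-1}$. By Eq. (A.2), the terms with $k\ge k_0$ sum to ${\cal O}(n^{-k_0}c_n)$. Only finitely many $k$ therefore matter at any order in $1/n$.

For large $n$, the $j$-th term of Eq. (2.6) equals $\int_0^\infty da\,a^{-n-1}\Omega_j$, where $\Omega_j=\kappa_je^{-p/a}a^{j-\gamma}$. Integration by parts gives

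$$
(n-k-1)\int_0^\infty da\,a^{k-n}\,\Omega_j=\int_0^\infty da\,a^{-n-1}\,a^{k+2}\,\Omega_j' .
$$

Multiplying by $b_k$ and summing over $k$ and $j$ proves the claim. ∎

## B Laplace Representation in the $C$-Scheme

The following is a form of the modified Borel transform of Ref. [21]. We derive the properties used above. With $(z)_n=\Gamma(z+n)/\Gamma(z)$, define

$$
\psi=\frac{u^{\lambda u}}{\Gamma(1+\lambda u)},\qquad\eta_n=\frac{u^{n-1}}{(1+\lambda u)_{n-1}},\qquad\chi_n=\eta_n-\lambda\eta_{n+1}=\frac{n\,u^{n-1}}{(1+\lambda u)_n}. \tag{B.1}
$$

For $u>0$ these functions are positive, $\eta_n$ and $\chi_n$ are bounded, and $\psi\le e^{u\ell_0}$.

**Integral formulas.** For $0<a<1/\lambda$ and $n\ge1$,

$$
g_n=\int_0^\infty du\,\psi\,\eta_n\,e^{-u\ell},\qquad a^n=\int_0^\infty du\,\psi\,\chi_n\,e^{-u\ell}. \tag{B.2}
$$

To prove this, let $L(z)=z-\lambda\ln z$ and choose $\lambda<z_0<1/a$. The Bromwich formula gives

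$$
\psi\,\eta_n=\int_{{\rm Re}\,z=z_0}\frac{dz}{2\pi i}\,z^{-n}e^{uL(z)} .
$$

On this line ${\rm Re}\,L(z)\le L(z_0)<\ell$. We multiply by $e^{-u\ell}$ and integrate over $u>\epsilon$, where the double integral converges absolutely. Letting $\epsilon\to0$ leaves $\int\frac{dz}{2\pi i}\,z^{-n}/[\ell-L(z)]$.

For ${\rm Re}\,z>\lambda$ we have ${\rm Re}\,L'>0$, so $L$ is injective there. Closing the contour to the right therefore picks up only the pole at $z=1/a$, and gives $g_n$. The second formula follows from $a^n=g_n-\lambda g_{n+1}$.

**The complex coupling.** Equation (B.2) continues $a$ analytically to ${\rm Re}\,\ell>\ell_0$. Positivity gives $|a(\ell)|\le a({\rm Re}\,\ell)<1/\lambda$. It follows that ${\rm Re}(1/a)={\rm Re}\,\ell-\lambda\ln|a|>\lambda$. On the contour $\ell\to\ell+i\phi$, so taking the moment with a weight $V$ inserts a factor $F_V(u)$ into Eq. (B.2).

**Formal series.** Map $\sum x_na^n$ to the formal power series $\sum x_n\chi_n(u)$. The image of $g_n=\sum_j\lambda^ja^{n+j}$ telescopes to $\eta_n$, so $g_1$ is mapped to $1$. Since $Ua^n=ng_{n+1}$ and $n\eta_{n+1}=u\chi_n$, the operator $U$ becomes multiplication by $u$. By Eq. (2.8), $D_p$ is mapped to $1/(1-u/p)$. In Sec. 5.1 we therefore have $Q=\sum_ne_n\chi_n$ as a formal series, and hence $Q-Q_N={\cal O}(u^N)$.

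**Borel sums.** For ${\rm Re}\,\ell>\ell_0$,

$$
D_p^{\rm PV}={\rm PV}\!\int_0^\infty du\,\frac{\psi\,e^{-u\ell}}{1-u/p}. \tag{B.3}
$$

Consider on both sides the integral along a path above the real axis. Both integrals solve $(1-U/p)h=g_1$. On the right this follows from Eq. (B.2). On the left, integration by parts gives $h-\frac{a^2}{p}\frac{dh}{da}=a+\lambda ah$, which is the same equation. The two integrals therefore differ by a constant times $e^{-p\ell}$.

Rotating both paths to $\arg u=\pi/4$ shows that they tend to zero as ${\rm Im}\,\ell\to-\infty$ at fixed ${\rm Re}\,\ell$. In that limit $|e^{-p\ell}|$ does not change, so the constant vanishes. The paths below the axis are treated in the same way, and averaging gives Eq. (B.3).
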